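\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\title{Non-Abelian patchworking of real surfaces in projective three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Non-Abelian patchworking builds a topological surface in $\R P^3$ from a
sequence of real algebraic curves on a quadric. Akyar and Shkolnikov
conjectured that, for primitive data, this surface is isotopic to a
nonsingular real algebraic surface of the corresponding degree $d$. We prove
their conjecture for all three real structures and all degrees. We also
determine the largest Betti numbers that the method can produce. The maximal
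number of components is $\binom{d-1}{3}+\lceil d/2\rceil$, and it is attained
on the ellipsoid. The maximal first Betti number is $h^{1,1}$, and it is
attained on the hyperboloid by M-surfaces.
\end{abstract}

\section*{Introduction}

Viro's patchworking \cite{V2} recovers a real hypersurface in an algebraic
torus from its tropical limit. Amoebas and phase tropical limits have also
been defined for subvarieties of the group $PGL_2(\C)$, which is the
complement of a quadric $Q$ in $\PP^3$ \cite{MS,SP}. The limit of a surface
is assembled from curves on $Q$ and is called a {\it diagram}.

Akyar and Shkolnikov \cite{AS} considered the real parts of these diagrams for
the three real structures in which $Q$ is a hyperboloid, an ellipsoid, or has
no real points. They showed that the real part of a primitive diagram is a
topological surface and computed its Euler characteristic. Their main
conjecture says that this surface is isotopic in $\R P^3$ to a nonsingular
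real algebraic surface of the same degree. They verified it up to degree three
and announced a proof for a sequel, which to our knowledge has not appeared.

We prove the conjecture in Theorem \ref{t1}, section \ref{sres}. Theorems
\ref{t2} and \ref{t3} of the same section give the exact maxima of the Betti
numbers of the resulting surfaces in each degree.

\medskip
\noindent{\bf The method.} We degenerate the surface to a multiple quadric,
together with a plane when the degree is odd. Near the quadric at most two
terms of the equation matter at a time, so the surface is a stack of pencils
of curves. This mechanism, with a plane in place of the quadric, goes back to
Viro's construction of M-surfaces \cite{V1}. For real semistable degenerations
in general, see \cite{B,R}. Two points need care if one wants an ambient
isotopy onto the diagram itself. First, the diagram flattens each pencil into
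a single level, including its base points. Second, in odd degree it contains
the coamoeba of a plane, which is in general three-dimensional, and not the
plane. These points are handled in Lemmas \ref{lplate} and \ref{lplane}.

\medskip
\noindent{\bf Applications to the topology of real surfaces.} By Itenberg's
results \cite{I}, a surface given by primitive combinatorial patchworking has
at most $\binom{d-1}{3}+1$ components and satisfies Viro's inequality
$b_1\le h^{1,1}$. Patchworking on the ellipsoid exceeds the first bound in
every degree $d\ge3$, while the second bound remains valid. It was suggested
in \cite{AS} that the method might produce most or all types of real quartics.
Theorem \ref{t2} shows that it misses every quartic with more than three
components.

\section{The patchworking theorem}

\subsection{Primitive diagrams}\label{sdiag}

Identify the space of complex $2\times2$ matrices with $\C^4$ by
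$$z\longmapsto\begin{pmatrix}z_0+iz_1&z_2+iz_3\\-z_2+iz_3&z_0-iz_1\end{pmatrix}.$$
The determinant becomes $q(z)=z_0^2+z_1^2+z_2^2+z_3^2$, and $Q=\{q=0\}$. Every
point of $\PP^3$ can be written as $[u+irw]$, where $u,w\in\R^4$ are
orthonormal and $0\le r\le1$. The quadric is $\{r=1\}$, and the subgroup
$PSU(2)$ is $\{r=0\}$. If $0<r<1$, the pair $(u,w)$ is unique up to a common
sign. The level $\alpha$ used in \cite{AS} is given by $r=\tanh\alpha$.

Fix $d\ge1$, and let $\iota\in\{0,1\}$ be its residue modulo $2$. Unless
stated otherwise, the index $j$ runs over $\iota,\iota+2,\dots,d$. A sequence
of forms $f_j$ of degree $j$ is {\bf primitive} if
\begin{itemize}
\item for $j>0$, the restriction $f_j|_Q$ vanishes transversally, along a
smooth curve $C_j$;
\item for even $d$, the constant $f_0$ is nonzero (we put $C_0=\emptyset$);
\item $C_{j-2}$ and $C_j$ intersect transversally for all $j>\iota$.
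\end{itemize}
Choose numbers $0=r_\iota<r_{\iota+2}<\dots<r_d<r_{d+2}=1$. The
{\bf primitive diagram} $D\subset\PP^3$ is the union of the following closed
sets:
\begin{enumerate}
\item[({\bf D1})] the {\it cylinders}
$\{[u+irw]\ :\ r_j\le r\le r_{j+2},\ f_j(u+iw)=0\}$;
\item[({\bf D2})] for $j>\iota$, the {\it plates}
$\{[u+ir_jw]\ :\ f_{j-2}(u+iw)\,\overline{f_j(u+iw)}\in\R_{\ge0}\}$;
\item[({\bf D3})] for odd $d$, the closed {\it coamoeba} of the plane
$f_1=0$, that is, the set of points $[u]$ such that $f_1(u+irw)=0$ for some
$r$ and $w$.
\end{enumerate}
This is the closure in $\PP^3$ of the diagram of \cite{AS}. There a plate is
given by the section $[B]\mapsto[\sqrt{f_{j-2}(B)/f_j(B)}\,B]_{\R^*}$ of a
circle bundle over $Q$.

\subsection{Real structures}

We consider the real structures $z\mapsto J\overline z$, where $J$ is one of
$${\rm diag}(1,-1,1,-1),\qquad{\rm diag}(1,-1,-1,-1),\qquad{\rm diag}(1,1,1,1).$$
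On $PGL_2(\C)$ they are $A\mapsto\overline A$, $A\mapsto A^*$, and
$A\mapsto(A^*)^{-1}$. In each case the real part of $\PP^3$ is $\R P^3$, and
the real part $Y$ of $Q$ is, respectively, a hyperboloid, an ellipsoid, or
empty. We write $\R Z=Z\cap\R P^3$ for any $Z\subset\PP^3$. A diagram is
{\bf real} if $f_j(J\overline z)=\overline{f_j(z)}$ for all $j$.

\subsection{The results}\label{sres}

For positive numbers $c_j$ with $c_\iota=1$, put
\begin{equation}\label{eF}
F=\sum_jc_j\,f_j\cdot(-q)^{(d-j)/2},\qquad
\rho_\iota=1,\quad\rho_j=c_j/c_{j-2}\quad(j>\iota).
\end{equation}
The coefficients are {\bf $\theta$-separated} if $\rho_j\le\theta\rho_{j-2}$
for all $j>\iota$. For any $\theta>0$, this holds for large $t$ in the
tropical families $\rho_j=t^{-2\gamma_j}$,
$0<\gamma_{\iota+2}<\dots<\gamma_d$.

\begin{theorem}\label{t1}
Let $D$ be a real primitive diagram of degree $d$. There is $\theta>0$ such
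that, for all $\theta$-separated coefficients, the surface $X=\{F=0\}$ is
nonsingular and an ambient isotopy of $\R P^3$ takes $\R X$ to $\R D$.
\end{theorem}

The isotopy is topological, since $\R D$ has corners. Below, Betti numbers are
taken with coefficients in $\Z/2$, and $b_*$ is their sum.

\begin{theorem}\label{t2}
Every real primitive diagram of degree $d$ satisfies
$$b_0(\R D)\le\binom{d-1}{3}+\left\lceil\frac d2\right\rceil.$$
For each $d\ge1$, equality holds for some diagram on the ellipsoid.
\end{theorem}

\begin{theorem}\label{t3}
Every real primitive diagram of degree $d$ satisfies
$$b_1(\R D)\le h^{1,1}(X)=\frac{2d^3-6d^2+7d}{3}.$$
For each $d\ge1$, there is a diagram on the hyperboloid for which equality
holds and $X$ is an M-surface, that is, $b_*(\R X)=b_*(X)$.
\end{theorem}

\subsection{Examples}

{\it (A) Quartics.} On the ellipsoid, take $f_0=1$, a curve $C_2$ with two
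ovals, and a form $f_4$ positive on $Y$. The ovals divide $Y$ into two discs
and an annulus. Each of these regions occurs in both plates, so $\R D$
consists of two spheres and a torus. By Theorem \ref{t2}, no primitive diagram
of degree four has more components. Real quartics can have as many as ten
(see \cite{DK}).

\smallskip
\noindent{\it (B) Quintics.} For $d=5$ the maxima are $b_0=7$ and $b_1=45$. In
particular, Orevkov's quintic with $23$ components \cite{O} cannot be obtained
from a primitive diagram.

\section{Real diagrams and real surfaces near a quadric}

\subsection{The real part of a diagram}\label{sreal}

In this subsection assume that $Y\ne\emptyset$. Let $E_\pm\subset\R^4$ be the
$(\pm1)$-eigenspaces of $J$. The real points of $\PP^3$ are the points
$[x+iy]$ with $x\in E_+$, $y\in E_-$, and at such a point $q=|x|^2-|y|^2$. The
surface $Y$ divides $\R P^3$ into the two sides $W_\pm=\{\pm q\ge0\}$. The
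side $W_+$ consists of the pairs $\pm(x,y)$ with $|x|=1$, $|y|\le1$, and we
call $\{y=0\}$ its {\it core}. For $W_-$ the roles of $x$ and $y$ are
exchanged.

To a point outside the cores assign the vector $B=x/|x|+iy/|y|$, the point
$p=[B]\in Y$, and the height $h=\pm(1-r)$, with the sign of $q$. This
identifies the complement of the cores with $Y\times(-1,1)$. The vector $u+iw$
of section \ref{sdiag} equals $\pm B$ on $W_+$ and $\pm iB$ on $W_-$. Hence the
expression in ({\bf D2}) equals $f_{j-2}(B)f_j(B)$ on $W_+$ and
$-f_{j-2}(B)f_j(B)$ on $W_-$. Put
$$h_j=1-r_j,\qquad Y_j^\pm=\{p\in Y\ :\ \pm f_{j-2}f_j\ge0\},$$
and define a subset of $Y\times[-1,1]$ by
\begin{equation}\label{eS}
\Sigma=\bigcup_j\R C_j\times\{h\ :\ h_{j+2}\le|h|\le h_j\}\ \cup\
\bigcup_{j>\iota,\ \pm}Y_j^\pm\times\{\pm h_j\}.
\end{equation}
Then $\R D$ coincides outside the cores with the part $|h|<1$ of $\Sigma$.

For even $d$ the diagram misses the cores, and we put $\Pi=\emptyset$. For odd
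$d$, let $\Pi$ be the real plane $f_1=0$. Suppose that $u\in E_\pm$ and
$f_1(u+iv)=0$. Applying the real structure and averaging, we get
$f_1(u+iv')=0$, where $v'$ is the orthogonal projection of $v$ to $E_\mp$.
Therefore $\R D$ meets the core of $W_\pm$ exactly in the projection of
$\Pi\cap W_\pm$ to that core.

Cut $\R P^3$ along $Y$ and insert $Y\times[-1,1]$. The surfaces
$\Pi\cap W_\pm$ and $\Sigma$ fit together into a closed surface $M$. A smooth
bicollar of $Y$ identifies the enlarged manifold with $\R P^3$. By uniqueness
of bicollars, $M\subset\R P^3$ is well defined up to isotopy, and its isotopy
class does not depend on the numbers $h_j$.

\begin{lemma}\label{lplane}
The surfaces $\R D$ and $M$ are ambient isotopic.
\end{lemma}

{\bf Proof}. For even $d$ this follows from (\ref{eS}). Let $d$ be odd, and
let $\Pi'$ be the real part of the diagram of degree one defined by $f_1$.
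Then $\R D$ is obtained from $\Pi'$ by inserting $\Sigma$, just as $M$ is
obtained from $\Pi$. So it suffices to find an isotopy of each side $W_\pm$,
fixed on $Y$, which takes $\Pi'\cap W_\pm$ to $\Pi\cap W_\pm$.

Write the side as $W=\{\pm(x,y)\ :\ |x|=1,\ |y|\le1\}$, where $x\in\R^e$,
$y\in\R^{4-e}$, and $e\in\{1,2,3\}$. The plane has an equation
$a\cdot x+b\cdot y=0$, and smoothness of $C_1$ means that $|a|\ne|b|$. The
fibre $\Pi_x$ is an affine slice of the unit ball. If it is empty, so is
$\Pi'_x$. Otherwise $\Pi'_x$ consists of the origin and of the radii to the
points of $\Pi_x\cap\{|y|=1\}$.

\smallskip
{\bf Case 1:} $|a|<|b|$. The point $y_x=-(a\cdot x)b/|b|^2$ belongs to $\Pi_x$
and to the open ball. The maps
$$(x,y)\longmapsto\big(x,\ y+\tau(1-|y|)y_x\big),\qquad0\le\tau\le1,$$
are homeomorphisms, commute with the change of sign, and fix the boundary. The
last of them sends the origin to $y_x$ and each radius to the segment from
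$y_x$ to its end. Hence it takes $\Pi'_x$ to $\Pi_x$.

\smallskip
{\bf Case 2:} $|a|>|b|$. If $e=1$, both surfaces miss $W$.

If $e=2$, then $W$ is a solid torus and $\Pi\cap W$ is a disc. The set
$\Pi'\cap W$ is the image of the annulus $(\Pi\cap Y)\times[0,1]$ under a map
which is injective except on one boundary circle. That circle is folded onto
an arc of the core, or collapsed to a point if $b=0$. So $\Pi'\cap W$ is a
disc as well, and it is tame because it is semialgebraic. In a solid torus,
two properly embedded tame discs with the same boundary are isotopic relative
to the boundary.

If $e=3$, consider the map $(x,y)\mapsto(a\cdot x/|a|,\,y)$ from
$S^2\times[-1,1]$ to the square $[-1,1]^2$. It is a trivial circle bundle away
from the sides $\{\pm1\}\times[-1,1]$. Our surfaces are the preimages of two
arcs which avoid these sides: a segment, and a broken line with at most three
links. The arcs have the same ends and are symmetric about the origin. A
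centrally symmetric isotopy of the square, fixed on the boundary and near the
two sides, takes one arc to the other. It lifts to the required isotopy of $W$.
\proofend

\subsection{Reduction to pencils}\label{spen}

Dividing by powers of $|z|$, we regard the $f_j$ and $F$ as sections of one
real line bundle $L$ on $\R P^3$, and we put $s=q/|z|^2$. Since $\Pi$ is
transversal to $Y$, there is a bicollar $Y\times[-\delta,\delta]$, with
coordinates $(p,s)$, in which $\Pi$ is a product. Identify $L$ over this
bicollar with the pull-back of $L|_Y$ in such a way that $f_\iota$ does not
depend on $s$.

Fix a smooth function $\phi$ equal to $1$ on $(-\infty,1]$, equal to $0$ on
$[2,\infty]$, and with $\phi'<0$ on $(1,2)$. Put $\kappa=\theta^{-1/3}$ and
$$\phi_j(s)=\phi\left(\frac{|s|}{\kappa\rho_j}\right)
\phi\left(\frac{\rho_{j+2}}{\kappa|s|}\right),$$
where the first factor is omitted for $j=\iota$ and the second for $j=d$. For
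small $\theta$, the intervals $I_j=[\rho_j/(2\kappa),\,2\kappa\rho_j]$,
$j>\iota$, are disjoint and lie in $(0,\delta)$. Define a smooth section $H$
of $L$ by
\begin{equation}\label{eH}
H(p,s)=\sum_j\phi_j(s)\,c_j(-s)^{(d-j)/2}f_j(p,0)
\end{equation}
in the bicollar, and by $H=(-s)^{(d-\iota)/2}f_\iota$ outside it. If
$Y=\emptyset$, the last formula is used everywhere.

\begin{lemma}\label{lpen}
If $\theta$ is small enough, then $X$ is nonsingular, and the section
$G_\tau=(1-\tau)F+\tau H$ is transversal to zero for every $\tau\in[0,1]$. In
particular, $\R X$ is ambient isotopic to $\{H=0\}$.
\end{lemma}

{\bf Proof}. Suppose the assertion on $G_\tau$ fails. Then there are
$\theta_n\to0$, coefficients which are $\theta_n$-separated, numbers $\tau_n$,
and singular zeros $z_n$ of $G_{\tau_n}$. We may assume that $z_n$ converges.

If the limit is not on $Y$, then near it the sections converge in $C^1$ to
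$(-s)^{(d-\iota)/2}f_\iota$. This section has no singular zeros outside $Y$.
Hence $z_n=(p_n,s_n)\to(p,0)$. The restriction of $G_\tau$ to $Y$ is $c_df_d$,
which is transversal to zero. So $s_n\ne0$.

Put $a_j=c_j|s_n|^{(d-j)/2}$ and $A=\max_ja_j$. After passing to a
subsequence, the numbers $c_j(-s_n)^{(d-j)/2}/A$ converge to limits $m_j$, not
all zero. We have
$$\frac{a_{j-2}}{a_j}=\frac{|s_n|}{\rho_j},\qquad
\frac{a_{j-2}\,a_{j+2}}{a_j^2}=\frac{\rho_{j+2}}{\rho_j}\le\theta_n.$$
By the second relation, at most two of the $m_j$ are nonzero, and if there are
two, their indices are consecutive. By the first relation, $a_j\le A/\kappa$
unless $\phi_j$ is identically $1$ near $s_n$. Moreover, $|s\phi_j'(s)|$ is
bounded by an absolute constant. Thus the cut-off functions do not affect the
limits below.

Divide the equations $G_\tau=0$, $s\,\partial_sG_\tau=0$, $d_pG_\tau=0$ at
$z_n$ by $A$, and let $n\to\infty$. We obtain
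$$\sum_jm_jf_j(p)=0,\qquad\sum_j(d-j)m_jf_j(p)=0,\qquad
\sum_jm_j\,d(f_j|_Y)(p)=0.$$
If only one $m_j$ is nonzero, then $p$ is a singular zero of $f_j|_Y$. If
$m_{j-2}$ and $m_j$ are both nonzero, the first two equations give
$f_{j-2}(p)=f_j(p)=0$, and the third says that the two curves are tangent at
$p$. Both conclusions contradict primitivity.

For nonsingularity of $X$, repeat the argument with $\tau=0$ and complex
points $z_n$, using local holomorphic coordinates $(p,s)$ with $s=q$ in an
affine chart.
\proofend

\subsection{Flattening a pencil}

Let $\alpha,\beta$ be sections of a real line bundle on $Y$ which vanish
transversally along mutually transversal curves. Let $\lambda:\R\to[0,1]$ be
smooth, equal to $0$ for $s\le-\eps$, equal to $1$ for $s\ge\eps$, and with
$\lambda'>0$ in between. Consider in $Y\times\R$ the surfaces
$$K_\lambda=\{(1-\lambda(s))\alpha-\lambda(s)\beta=0\},$$
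$$K=\{\alpha=0,\ s\le0\}\cup\{\alpha\beta\ge0,\ s=0\}\cup\{\beta=0,\ s\ge0\}.$$

\begin{lemma}\label{lplate}
An isotopy supported in $\{|s|\le2\eps\}$ takes $K_\lambda$ to $K$.
\end{lemma}

{\bf Proof}. We find a line field for which both surfaces are cross-sections.
Choose a metric on the line bundle, so that locally $\alpha$ and $\beta$ are
functions up to a common sign. The vector fields below change sign together
with them.

\smallskip
{\it Step 1}. There is a vector field $\eta$ on $Y$ such that
\begin{itemize}
\item $\eta=\partial_\alpha-\partial_\beta$ near each common zero of $\alpha$
and $\beta$, where these functions are local coordinates;
\item $\eta\alpha>0$ on $\{\alpha=0\}$, and $\eta\beta<0$ on $\{\beta=0\}$;
\item $(\beta\cdot\eta\alpha-\alpha\cdot\eta\beta)/(\alpha+\beta)\ge0$
wherever $\alpha\beta>0$.
\end{itemize}
Indeed, for $\eta=\partial_\alpha-\partial_\beta$ the last expression equals
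$1$. Near any other point of the two curves, the second condition implies the
third. Away from the curves one can take $\eta=0$. The conditions are convex,
so a partition of unity gives a global field.

Put $\xi=\eta-(\alpha+\beta)\partial_s$ and
$\Phi=(1-\lambda)\alpha-\lambda\beta$. Then
$$\xi\Phi=(1-\lambda)\,\eta\alpha-\lambda\,\eta\beta+\lambda'(\alpha+\beta)^2.$$
We claim that this is positive on $K_\lambda$. Where $\lambda\in\{0,1\}$, or
$\alpha=\beta=0$, this follows from the second condition. At the remaining
points of $K_\lambda$ we have $\alpha\beta>0$ and
$\lambda=\alpha/(\alpha+\beta)$. There the first two terms have a nonnegative
sum by the third condition, and the last term is positive.

\smallskip
{\it Step 2}. Near each of its points, $K$ is the graph of a continuous
function in a flow box of $\xi$. On the open faces of $K$ this holds by
transversality.

At a point of an edge, choose the sign so that $\alpha+\beta>0$. If $\alpha=0$
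there, then $K$ locally bounds the wedge $\{\alpha\ge0,\ s\le0\}$, and $\xi$
points strictly into it. If $\beta=0$, then $K$ locally bounds
$\{\beta\ge0,\ s\ge0\}$, and $-\xi$ points strictly into it.

Near a point $\alpha=\beta=s=0$, the functions $\mu=\alpha+\beta$ and
$\nu=s+\mu\alpha$ are constant along $\xi$, and $\xi\alpha=1$. In the
coordinates $(\mu,\nu,\alpha)$, the surface $K$ is given by
$$\alpha={\rm median}(0,\ \nu/\mu,\ \mu)\quad\text{for }\mu\ne0,\qquad
\alpha=0\quad\text{for }\mu=0.$$
This function is continuous, since its absolute value is at most $|\mu|$.

\smallskip
{\it Step 3}. By Step 2 and compactness of $Y$, sufficiently short flow
segments centred on $K$ are disjoint and fill a neighbourhood $N$ of $K$. A
reparametrization of $s$, supported in $|s|\le2\eps$, makes the interval on
which $\lambda'>0$ as short as we like. When it is short enough, $K_\lambda$
lies in the interior of $N$.

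Consider the function equal to $\alpha$ for $s\le0$ and to $-\beta$ for $s>0$.
Its sign is locally constant outside $K$ and changes across $K$. If the above
interval is short enough, $\Phi$ has the same sign as this function on
$\partial N$. So $\Phi$ has opposite signs at the ends of each segment. By
Step 1, it has exactly one zero on each segment. Sliding along the segments
takes $K_\lambda$ to $K$, and it moves only the segments on which the two
surfaces differ.
\proofend

\section{Proof of Theorems \ref{t1}, \ref{t2}, and \ref{t3}}

\subsection{The isotopy}

By Lemma \ref{lpen}, $X$ is nonsingular and $\R X$ is isotopic to $\{H=0\}$.

Suppose that $Y=\emptyset$. Then $\R P^3=PSU(2)$. For even $d$, both $\{H=0\}$
and $\R D$ are empty. For odd $d$, the form $f_1$ has real coefficients, so
its coamoeba is the real plane $\Pi=\{H=0\}$.

Suppose that $Y\ne\emptyset$. Outside the bicollar, $\{H=0\}$ coincides with
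$\Pi$. Where $|s|$ lies in none of the intervals $I_j$, only one term of
(\ref{eH}) is present, and $\{H=0\}$ is a cylinder over the corresponding
curve. For $\pm s\in I_j$, only the terms with indices $j$ and $j-2$ are
present. The ratio
$$\frac{\phi_{j-2}(s)\,|s|}{\phi_j(s)\,\rho_j}$$
of the absolute values of their coefficients grows with $|s|$ from $0$ to
$\infty$, with positive derivative inside $I_j$. So there $\{H=0\}$ is a
surface $K_\lambda$ with $\alpha=f_j$, $\beta=\pm f_{j-2}$, and with a
translate of $|s|$ as the vertical coordinate.

Shorten the intervals $I_j$ by reparametrizing $s$, and apply Lemma
\ref{lplate} to each of them on both sides of $Y$. The part of the surface
over $\pm I_j$ is replaced by the plate $Y_j^\pm$ and the two adjacent
cylinders. The result is $M$, which is isotopic to $\R D$ by Lemma
\ref{lplane}. Theorem \ref{t1} is proved.
\proofend

\subsection{The number of components}

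{\it The upper bound}. We may assume that $Y\ne\emptyset$ and $d\ge2$. Let
$\ell_j$ be the number of components of $\R C_j$. For $j>0$ the curve $C_j$
has genus $(j-1)^2$, so $\ell_j\le(j-1)^2+1$ by Harnack's inequality.

We build $M$ in the order of increasing $j$. For even $d$ we start from the
empty set. For odd $d$ we start from $\Pi\cap W_\pm$ and the cylinders over
$\R C_1$, which together have $1+\ell_1$ components. At step $j$ we add the
plates $Y_j^\pm$ and the cylinders over $\R C_j$. Every such cylinder meets
one of these plates. Hence a new component must contain a region of
$Y\setminus(\R C_{j-2}\cup\R C_j)$ whose closure misses $\R C_{j-2}$.

Such a region is a component of $Y\setminus\R C_j$, and there are at most
$\ell_j+1$ of those. If $\R C_{j-2}\ne\emptyset$, at least one of them meets
$\R C_{j-2}$. So step $j$ adds at most $\ell_j$ components if $\ell_{j-2}>0$,
and at most $\ell_j+1$ if $\ell_{j-2}=0$.

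At the last step the cylinders pass through $Y$ and join any two regions
adjacent along $\R C_d$. Since $Y$ is connected, this step adds no component
if $\ell_{d-2}>0$, and one component if $\ell_{d-2}=0$. Summing up,
$$b_0(M)\le1+\sum_{0<j<d}\max(\ell_j,1)\le1+\sum_{0<j<d}\big((j-1)^2+1\big)
=\binom{d-1}{3}+\left\lceil\frac d2\right\rceil.$$

{\it Sharpness}. Let $Y$ be the ellipsoid, viewed as the unit sphere in the
chart $z_0=1$. For every integer $k\ge1$ it carries a curve cut out by a form
of degree $k$ and having $(k-1)^2+1$ ovals.

We recall how Harnack's method \cite{H} gives these curves. Fix a circle
$\{l=0\}$. Suppose that $\{g_k=0\}$ has the required number of ovals, that
only one of them meets the circle, and that the $2k$ intersection points have
the same cyclic order on this oval and on the circle. For $k=1$, take a second
circle crossing the first. The oval and the circle bound a closed chain of
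$2k$ digons, on all of which $lg_k$ has the same sign. Put
$$g_{k+1}=lg_k+\eps\,l_1\cdots l_{k+1},$$
where the $\{l_i=0\}$ are small disjoint circles crossing one arc of
$\{l=0\}\setminus\{g_k=0\}$. For small $\eps$ of the proper sign, each digon
gives an oval. There are now $(k-1)^2+2k=k^2+1$ ovals, and one of them meets
$\{l=0\}$ in $2k+2$ points in the required order.

Choose disjoint discs $\Delta_j\subset Y$ for $0<j<d$. Real projective
automorphisms of $Q$ act on $Y$ by M\"obius transformations. So we can choose
$f_j$ positive outside $\Delta_j$ and with $\ell_j=(j-1)^2+1$ ovals inside
$\Delta_j$. Take $f_d$ positive on $Y$, and $f_0=1$ if $d$ is even. A small
generic real perturbation makes the sequence primitive and preserves these
properties.

Let $2\le j<d$, and let $U$ be one of the $\ell_j$ components of
$Y\setminus\R C_j$ contained in $\Delta_j$. Since $f_{j-2}$ and $f_{j+2}$ are
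positive on $\Delta_j$, the set $\overline U$ is a component of both $Y_j^\pm$
and $Y_{j+2}^\pm$, where $\pm$ is the sign of $f_j$ on $U$. These two copies
of $\overline U$ and the cylinders over $\partial U$ between them form a
component of $M$. For $j=1$ the disc $U\subset\Delta_1$ likewise gives a
component, with $\Pi\cap W_-$ in place of one of the copies. The plate $Y_d^+$
is nonempty and contains the complement of all the discs, so it gives at least
one further component. Hence $b_0(M)\ge1+\sum_{0<j<d}\ell_j$, which is the
upper bound. Theorem \ref{t2} is proved.
\proofend

\subsection{The first Betti number}

Put $p_g=\binom{d-1}{3}$. The signature and the total Betti number of $X$ are
$$\sigma_d=\frac{4d-d^3}{3}=2p_g+2-h^{1,1},\qquad b_*(X)=2p_g+2+h^{1,1}.$$

{\it The upper bound}. Let $n_j$ be the number of real points of
$C_{j-2}\cap C_j$, so that $n_j\le2j(j-2)$. The cylinders in (\ref{eS}) have
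Euler characteristic zero and are attached along circles. Also,
$$\chi(Y_j^+)+\chi(Y_j^-)=\chi(Y)+\chi(\R C_{j-2}\cup\R C_j)=\chi(Y)-n_j.$$
Thus, as in \cite{AS},
\begin{equation}\label{echi}
\chi(\R D)=\iota+\lfloor d/2\rfloor\chi(Y)-\sum_{j>\iota}n_j\ \ge\ \sigma_d.
\end{equation}
The inequality holds because $\chi(Y)\ge0$, $\sigma_\iota=\iota$, and
$\sigma_j-\sigma_{j-2}=-2j(j-2)$. By Theorem \ref{t1}, we may apply the
Smith--Thom inequality $b_*(\R X)\le b_*(X)$ (see \cite{DK}) to $\R D$. It gives
\begin{equation}\label{eb1}
2b_1(\R D)=b_*(\R D)-\chi(\R D)\le b_*(X)-\sigma_d=2h^{1,1}.
\end{equation}

{\it Sharpness}. Let $Y=\R P^1\times\R P^1$, with affine coordinates $x,y$.
Real forms of degree $j$ restrict to all real polynomials of bidegree $(j,j)$.
We use the Harnack curve with Newton polygon $[0,j]^2$ (see \cite{M}). It is a
nonsingular curve $\{g_j=0\}$ with the following properties:
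\begin{itemize}
\item the coefficient of $x^jy^j$ in $g_j$ is nonzero, and we normalize it to
be $1$;
\item the coefficient of $y^j$, a polynomial in $x$, has $j$ simple real roots,
and so does the coefficient of $x^j$;
\item the curve has $(j-1)^2$ ovals which bound disjoint discs in $\R^2$
containing no other points of the curve.
\end{itemize}
Put $g_0=1$. For small $\eps>0$, choose forms $f_j$ with
$$f_j|_Q=\begin{cases}
\eps^{2j}\,g_j(x/\eps,\ y/\eps),&\text{if }\lfloor j/2\rfloor\text{ is even},\\
(\eps^2xy)^j\,g_j\big(1/(\eps x),\ 1/(\eps y)\big),&\text{if }\lfloor j/2\rfloor\text{ is odd}.
\end{cases}$$

Consecutive curves are of different kinds. In the coordinates
$\big(x/\eps,\,1/(\eps y)\big)$ near the point $(0,\infty)$, one of them tends
as $\eps\to0$ to a union of distinct real vertical lines, and the other to a
union of distinct real horizontal lines. So $C_{j-2}$ and $C_j$ have $j(j-2)$
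real transversal intersection points there. They have as many near
$(\infty,0)$, and these are all their intersection points. Hence the sequence
is primitive, and equality holds in (\ref{echi}).

As $\eps\to0$, the restrictions $f_j|_Q$ of the two kinds tend to $l_0^{\,j}$
and $l_\infty^{\,j}$, where $l_0$ and $l_\infty$ are equations of the tangent
planes to $Q$ at $(0,0)$ and $(\infty,\infty)$. The discs bounded by the ovals
of $C_j$ shrink to one of these points, and $f_{j-2}f_{j+2}$ tends to an even
power of the linear form which does not vanish there. So $f_{j-2}f_{j+2}>0$ on
these discs for $2\le j<d$. Each disc therefore occurs in the plates of levels
$j$ and $j+2$ on the same side of $Y$, and gives a spherical component of $M$.

There are $\sum_{0<j<d}(j-1)^2=p_g$ such spheres, and none of them meets the
cylinders over $\R C_d\ne\emptyset$. Hence $b_0(\R D)\ge p_g+1$, and
$$b_*(\R D)=4b_0(\R D)-\chi(\R D)\ge4p_g+4-\sigma_d=b_*(X).$$
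So $X$ is an M-surface, and equality holds in (\ref{eb1}). Theorem \ref{t3} is
proved.
\proofend

\end{document}
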